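\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\ee{\mathfrak{e}}
\def\ff{\mathfrak{f}}
\def\eps{\epsilon}
\def\ol#1{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\iim}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{lemintro}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the classification of real and complex linking forms}
\author{Claude}
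\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodzik, Conway and Politarczyk showed that a non-singular linking form over $\R[t^{\pm1}]$ or $\C[t^{\pm1}]$ is an orthogonal sum of explicit basic forms, in a unique way. We give a short, self-contained proof. The main observation is that if the form is degenerate on the image of an idempotent $e$, then the generalised $(\pm1)$-eigenspaces of $e-e^*$ span a non-zero hyperbolic summand. Any primary cyclic summand of the module can therefore be used to split the form, and the only forms that have to be normalised by hand have rank one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be $\R$ or $\C$, let $\Lambda=\F[t^{\pm1}]$, and let $Q=\F(t)$. Both rings carry the involution $\#$ that conjugates coefficients and inverts $t$. A \emph{linking form} is a Hermitian pairing $\lambda\colon M\times M\to Q/\Lambda$ on a finitely generated torsion $\Lambda$-module $M$. The Blanchfield pairing of a knot and its twisted versions are the motivating examples. Borodzik, Conway and Politarczyk~\cite{BCP} define signature invariants of such a form by decomposing it into basic pieces and counting the pieces with signs. Our aim is to give a simple proof of the theorem on which that construction rests.

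\subsection{The classification of linking forms}

The basic forms come in two families, $\ee(n,\eps,\xi,\F)$ and $\ff(n,\xi,\F)$, where $n$ is a positive integer, $\eps$ is a sign and $\xi$ is a non-zero complex number. Their definitions are recalled in Subsection~\ref{sub:basic}. The following statement is the Classification Theorem of~\cite[Section 2.4]{BCP}.

\begin{thmintro}[Theorem~\ref{thm:main}]
A non-singular linking form over $\F[t^{\pm1}]$ is isometric to a finite orthogonal sum of basic forms. The number of times each basic form occurs depends only on the isometry class.
\end{thmintro}

We prove both assertions, over both fields and with no restriction on the $(t\pm1)$-torsion. The only results we import are the structure theorem for modules over a principal ideal domain, the generalised eigenspace decomposition of a matrix, and Sylvester's law of inertia.

\subsection{Splitting along an arbitrary summand}

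The module $M$ is a direct sum of cyclic modules, but $\lambda$ may be degenerate on them. The usual remedy is to search for better summands. We show that a degenerate summand is just as useful as a non-degenerate one.

\begin{lemintro}[Lemma~\ref{lem:split}]
If a non-singular linking form is degenerate on some direct summand of its module, then it has a non-zero hyperbolic orthogonal summand.
\end{lemintro}

Indeed, let $e$ be a projection onto the summand. The operator $e-e^*$ is skew-adjoint, and it fixes every vector in the radical of the summand. Its generalised eigenspaces for $1$ and $-1$ are then the two halves of a hyperbolic form. A hyperbolic form is determined by the module structure of one of its halves, so it only remains to understand forms on $\Lambda/p^n$, with $p$ prime. This takes one square root.

\subsection{Previous results: linking forms, isometries and self-dual objects}

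The direct proofs of the classification follow a plan that goes back to Wall~\cite{Wall}, Milnor~\cite{Milnor} and Levine~\cite{Levine}; see also~\cite[Section 4]{BF} and~\cite[Section 3]{Orson}. One splits the form orthogonally into primary parts, splits each part further by starting from elements of maximal order, and then normalises the pieces. In~\cite[Sections 2.5--2.6]{BCP} this involves a case-by-case search for a vector with non-degenerate self-pairing, five classification statements in ranks one and two, and a successive approximation for real forms at $\xi=\pm1$. The proof below has no orthogonal primary or homogeneous splitting, no choice of an element of maximal order, and no normalisation in rank two. The roots off the unit circle and the exceptional real forms at $\pm1$ are handled by the same lemma.

A second route is through Hermitian categories, using transfer and reduction modulo the radical~\cite{QSS,Knus}; a recent account is~\cite[Section 2]{Pol}. In that theory it is well known that, when $2$ is invertible, an orthogonally indecomposable form is either hyperbolic or supported on an indecomposable object; see~\cite{QSS,Ser} and~\cite[Proposition 2.7]{DW}. Lemma~\ref{lem:split} is a version of this dichotomy, and we claim no novelty for the statement. The closest proofs that we know are those of Magyar, Weyman and Zelevinsky~\cite[Section 2]{MWZ} and of Herrmann, Lorand and Weinstein~\cite[Lemma 3.24]{HLW}, for symplectic systems of subspaces. They start from an orthogonally indecomposable object and apply Fitting's lemma to the composite of a projection with its adjoint. In the nilpotent case, a further construction then produces the isotropic halves. With the difference $e-e^*$, the halves appear at once and no indecomposability is needed. The operator itself is familiar from Kerzman and Stein~\cite{KS}: in a Hilbert space, $e(1+e-e^*)^{-1}$ is the orthogonal projection onto the image of $e$. Here we exploit the case where this inverse fails to exist.

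Our contribution is this proof of the dichotomy, which we have not seen elsewhere, and the resulting short path to the explicit list of~\cite{BCP}. The other ingredients are classical. The square root in Lemma~\ref{lem:cyclic} is the standard substitute for Hensel's lemma, and the parity argument there also occurs in~\cite[Section 2.5]{BCP}. The quadratic form in Proposition~\ref{prop:unique} is the auxiliary form of Wall, Milnor and Levine, taken before dividing by its radical.

\subsection{Organisation of the paper}

Section~\ref{sec:class} contains the definitions and the whole proof. Section~\ref{sec:further} contains a remark on normalisations and an example, neither of which is used in the proof.

\subsubsection*{Conventions}
All modules other than $\Lambda$, $Q$ and $Q/\Lambda$ are finitely generated and torsion, hence finite dimensional over $\F$. We write $f\doteq g$ when $f$ and $g$ differ by a unit of $\Lambda$, and call $f$ \emph{symmetric} when $f^\#=f$. The \emph{structure theorem} is the statement that every module is a finite direct sum of modules $\Lambda/p^n$, with $p$ prime and $n\geq1$, and that these \emph{elementary divisors} $p^n$ are unique up to order and units.

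\section{Classification of linking forms up to isometry}\label{sec:class}

Subsections~\ref{sub:forms} and~\ref{sub:basic} fix terminology and list the basic forms. In Subsection~\ref{sub:theorem} we state the theorem and reduce it to four steps, which are carried out in Subsections~\ref{sub:split}--\ref{sub:unique}.

\subsection{Linking forms}\label{sub:forms}

A linking form $(M,\lambda)$ is $\Lambda$-linear in the first variable and satisfies $\lambda(y,x)=\lambda(x,y)^\#$. For a module $N$, let $N^\vee$ be $\Hom_\Lambda(N,Q/\Lambda)$, with $a\in\Lambda$ acting as multiplication by $a^\#$. The form is \emph{non-degenerate} if the $\Lambda$-linear map
\[M\to M^\vee,\qquad y\mapsto\lambda(-,y)\]
is injective, and \emph{non-singular} if it is bijective. These conditions are equivalent. Indeed, $\Hom_\Lambda(\Lambda/d,Q/\Lambda)\cong d^{-1}\Lambda/\Lambda\cong\Lambda/d$ for $d\neq0$, so $\dim_\F M^\vee=\dim_\F M$ by the structure theorem.

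Suppose that $(M,\lambda)$ is non-singular. We use three immediate consequences.
\begin{enumerate}[label=(\alph*)]
\item\label{item:summand} Each summand in an orthogonal decomposition of $M$ is non-degenerate, hence non-singular.
\item\label{item:complement} If $\lambda$ is non-degenerate on a submodule $N$, then $M=N\oplus N^\perp$. For if $y\in M$, then there is a unique $y'\in N$ such that $\lambda(-,y)$ and $\lambda(-,y')$ agree on $N$.
\item Each $\Lambda$-linear map $A\colon M\to M$ has a unique $\Lambda$-linear \emph{adjoint} $A^*$, defined by $\lambda(Ax,y)=\lambda(x,A^*y)$. As $\lambda$ is Hermitian, $A^{**}=A$.
\end{enumerate}

\begin{definition}
A submodule is \emph{isotropic} if $\lambda$ vanishes on it. A non-singular form $(M,\lambda)$ is \emph{hyperbolic} if $M=N_1\oplus N_2$ with $N_1$ and $N_2$ isotropic. We then say that it is hyperbolic \emph{with half} $N$, for any module $N\cong N_1$.
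\end{definition}

\subsection{Basic linking forms}\label{sub:basic}

Set
\[\Xi^\C=\{\xi\in\C\mid 0<|\xi|\le1\},\qquad \Xi^\R=\{\xi\in\Xi^\C\mid\iim\xi\ge0\},\]
and let $p_\xi$ be the monic minimal polynomial of $\xi$ over $\F$. Since $f^\#(z)=\ol{f(1/\ol z)}$, we have $p_\xi^\#\doteq p_\xi$ if and only if $|\xi|=1$. Up to units, each prime of $\Lambda$ is $p_\xi$ or $p_\xi^\#$ for exactly one $\xi\in\Xi^\F$.

Fix $n\ge1$ and $\xi\in\Xi^\F$, and write $p=p_\xi$. Call the pair $(n,\xi)$ \emph{exceptional} if $\F=\R$, $\xi=\pm1$ and $n$ is odd. The pair is \emph{of type $\ff$} if it is exceptional or $|\xi|<1$, and \emph{of type $\ee$} otherwise.

\begin{definition}\label{def:e}
For $(n,\xi)$ of type $\ee$ and $\eps=\pm1$, the form $\ee(n,\eps,\xi,\F)$ on $\Lambda/p^n$ is $(x,y)\mapsto\eps\,c\,xy^\#$, where
\[
c=c_{n,\xi}=\begin{cases}
(t-2\re\xi+t^{-1})^{-n}&\text{if }\xi\notin\F,\\
(pp^\#)^{-n/2}&\text{if }\xi\in\F\text{ and $n$ is even},\\
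r\,p^{-1}(pp^\#)^{-(n-1)/2}&\text{if }\F=\C\text{ and $n$ is odd}.
\end{cases}
\]
In the last line, $r$ is any fixed linear polynomial that is \emph{$\xi$-positive}: this means that $rp^\#$ is symmetric and passes from positive to negative values as $t$ moves anticlockwise through $\xi$ on the unit circle.
\end{definition}

One such polynomial is $r=-i(t+\xi)$, for which $rp^\#=-2\sin\theta$ at $t=\xi e^{i\theta}$. For any choice we have $r(\xi)\ne0$, because a double zero of $rp^\#$ would not give a change of sign. Thus in all three cases $c$ is symmetric, and $p^nc$ is an element of $\Lambda$ prime to $p$. This is all that the proof uses about $c$. It implies that
\begin{equation}\label{eq:c}
\Lambda/p^n\to p^{-n}\Lambda/\Lambda,\qquad u\mapsto cu,
\end{equation}
is an isomorphism commuting with $\#$. In particular, if $cu$ is symmetric in $Q/\Lambda$, then $u^\#=u$ in $\Lambda/p^n$, and so $u(\xi)$ is real.

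\begin{definition}\label{def:f}
For $|\xi|<1$, the form $\ff(n,\xi,\F)$ on $\Lambda/(pp^\#)^n$ is
\[(x,y)\mapsto\frac{xy^\#}{(\kappa\,pp^\#)^n}.\]
Here $\kappa$ is a non-zero real constant, whose value plays no role. For $(n,\xi)$ exceptional, the form $\ff(n,\xi,\R)$ on $(\Lambda/p^n)^2$ is
\[\big((x_1,x_2),(y_1,y_2)\big)\mapsto\frac{x_1y_2^\#}{p^n}+\frac{x_2y_1^\#}{(p^\#)^n}.\]
\end{definition}

The forms in Definitions~\ref{def:e} and~\ref{def:f} are the \emph{basic forms}. They are Hermitian, and pairing with the standard generators shows that they are non-degenerate.

\begin{remark}
These are the forms of~\cite[Section 2.3]{BCP}. The constant used there is $\kappa=1$ when $\F=\C$. When $\F=\R$, it is $\kappa=-\xi^{-1}$ for real $\xi$ and $\kappa=|\xi|^{-2}$ for non-real $\xi$. For $\F=\C$ and $|\xi|<1$, the factor printed there as $t^{-1}-\xi$ must be read as $t^{-1}-\ol\xi$ for the form to be Hermitian.
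\end{remark}

\subsection{The classification theorem}\label{sub:theorem}

\begin{theorem}[{\cite{BCP}}]\label{thm:main}
Let $\F=\R$ or $\C$. Each non-singular linking form $(M,\lambda)$ over $\F[t^{\pm1}]$ is isometric to a finite orthogonal sum of basic forms
\begin{equation}\label{eq:sum}
\bigoplus_{i\in I}\ee(n_i,\eps_i,\xi_i,\F)\oplus\bigoplus_{j\in J}\ff(n_j,\xi_j,\F).
\end{equation}
The triples $(n_i,\eps_i,\xi_i)$ and the pairs $(n_j,\xi_j)$ are determined by $(M,\lambda)$ up to order.
\end{theorem}

\begin{proof}
We establish the following four statements below.
\begin{enumerate}[label=(S-\arabic*)]
\item\label{s:split} If $\lambda$ is degenerate on a direct summand of $M$, then $(M,\lambda)$ has a non-zero hyperbolic orthogonal summand (Lemma~\ref{lem:split}).
\item\label{s:hyp} A hyperbolic form is a sum of basic forms (Lemma~\ref{lem:hyp}).
\item\label{s:cyclic} A non-degenerate form on $\Lambda/p^n$, with $p$ prime, is basic (Lemma~\ref{lem:cyclic}).
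\item\label{s:unique} The multiplicities in~\eqref{eq:sum} are isometry invariants (Proposition~\ref{prop:unique}).
\end{enumerate}
For existence, we use induction on $\dim_\F M$. If $M\neq0$, choose any direct summand $C\cong\Lambda/p^n$ of the module $M$, with $p$ prime and $n\geq1$. If $\lambda$ is non-degenerate on $C$, then $C$ splits off orthogonally by~\ref{item:complement} and is basic by~\ref{s:cyclic}. Otherwise, a non-zero sum of basic forms splits off by~\ref{s:split} and~\ref{s:hyp}. In both cases the complement is non-singular by~\ref{item:summand} and has smaller dimension. Uniqueness is~\ref{s:unique}.
\end{proof}

\subsection{The splitting lemma}\label{sub:split}

\begin{lemma}\label{lem:split}
Let $(M,\lambda)$ be non-singular and let $C$ be a direct summand of the module $M$. If $\lambda$ is degenerate on $C$, then $(M,\lambda)$ has a non-zero hyperbolic orthogonal summand.
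\end{lemma}

\begin{proof}
Let $e\colon M\to M$ be a $\Lambda$-linear projection onto $C$ and put $K=e-e^*$, so that $K^*=-K$. Choose $0\ne z\in C\cap C^\perp$. Then $ez=z$, and $e^*z=0$ because $\lambda(x,e^*z)=\lambda(ex,z)=0$ for all $x$. Hence $Kz=z$.

With $m=\dim_\F M$, the generalised eigenspace decomposition of $K$ gives
\[M=M_+\oplus M_-\oplus M_0,\qquad M_\pm=\ker(1\mp K)^m,\qquad M_0=\im(1-K^2)^m.\]
These are $\Lambda$-submodules, and $z\in M_+$. For $x\in M_+$ and $y\in M$ we have
\[\lambda\big(x,(1+K)^my\big)=\lambda\big((1-K)^mx,y\big)=0.\]
Since $1+K$ is invertible on $M_+\oplus M_0$, it follows that $M_+$ is orthogonal to $M_+\oplus M_0$. In the same way, $M_-$ is orthogonal to $M_-\oplus M_0$. So $M_+\oplus M_-$ is a non-zero orthogonal summand, and $M_+$ and $M_-$ are isotropic.
\end{proof}

\subsection{Hyperbolic forms}\label{sub:hyp}

\begin{lemma}\label{lem:hyp}
Every hyperbolic form is isometric to an orthogonal sum of basic forms.
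\end{lemma}

\begin{proof}
Let $M=N\oplus N'$ with both summands isotropic. The isomorphism $M\to M^\vee$ restricts to an isomorphism $N'\to N^\vee$, which identifies $\lambda$ with the form
\[\big((x,f),(y,g)\big)\mapsto g(x)+f(y)^\#\]
on $N\oplus N^\vee$. Thus hyperbolic forms with isomorphic halves are isometric, and it suffices to exhibit one sum of basic forms that is hyperbolic with half $N$. Halves add under orthogonal sum. By the structure theorem, we may therefore assume that $N$ is $\Lambda/p^n$ or $\Lambda/(p^\#)^n$, where $p=p_\xi$ and $\xi\in\Xi^\F$. These two modules coincide if $|\xi|=1$.
\begin{itemize}
\item If $|\xi|<1$, take $\ff(n,\xi,\F)$. By the Chinese remainder theorem it is the direct sum of the submodules generated by $(p^\#)^n$ and by $p^n$. These are isotropic, and are isomorphic to $\Lambda/p^n$ and $\Lambda/(p^\#)^n$ respectively.
\item If $(n,\xi)$ is exceptional, take $\ff(n,\xi,\R)$ with its two coordinate submodules.
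\item If $(n,\xi)$ is of type $\ee$, take $\ee(n,1,\xi,\F)\oplus\ee(n,-1,\xi,\F)$ with the isotropic submodules generated by $(1,1)$ and by $(1,-1)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Forms on primary cyclic modules}\label{sub:cyclic}

\begin{lemma}\label{lem:cyclic}
Let $p$ be a prime of $\Lambda$ and let $n\ge1$. A non-degenerate form $\lambda$ on $\Lambda/p^n$ is isometric to some $\ee(n,\eps,\xi,\F)$.
\end{lemma}

\begin{proof}
We have $\lambda((p^\#)^n,y)=\lambda(1,p^ny)=0$ for all $y$, so $p^n$ divides $(p^\#)^n$. Hence $p\doteq p^\#$, and we may take $p=p_\xi$ with $\xi\in\Xi^\F$ and $|\xi|=1$. Write $\lambda(1,1)=g/p^n$ with $g\in\Lambda$. Then $g(\xi)\ne0$, since otherwise $p^{n-1}$ would lie in the radical.

Suppose that $\F=\R$ and $\xi=\pm1$. Then $p/p^\#=-\xi t$, and the symmetry of $\lambda(1,1)$ says that $g\equiv(-\xi t)^ng^\#\pmod{p^n}$. At $t=\xi$ this reads $g(\xi)=(-1)^ng(\xi)$, so $n$ is even. Thus $(n,\xi)$ is always of type $\ee$.

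By~\eqref{eq:c}, we can now write $\lambda(1,1)=cu$, where $u\in\Lambda/p^n$ is symmetric and $a=u(\xi)$ is real and non-zero. Let $\eps$ be the sign of $a$. The symmetric element $w=u/a-1$ vanishes at $\xi$, so it is divisible by $p$ and $w^n=0$. Consequently
\[v=\sqrt{|a|}\,\sum_{k=0}^{n-1}\binom{1/2}{k}w^k\]
is a symmetric unit with $vv^\#=|a|(1+w)=\eps u$. Therefore $\lambda(x,y)=\eps\,c\,(vx)(vy)^\#$, and multiplication by $v$ is an isometry onto $\ee(n,\eps,\xi,\F)$.
\end{proof}

\subsection{Uniqueness of the multiplicities}\label{sub:unique}

\begin{proposition}\label{prop:unique}
If $(M,\lambda)$ is an orthogonal sum of basic forms, then the multiplicity of each basic form depends only on the isometry class of $(M,\lambda)$.
\end{proposition}

\begin{proof}
Fix $(n,\xi)$ and let $p=p_\xi$. Suppose first that $(n,\xi)$ is of type $\ff$. Then $\ff(n,\xi,\F)$ is the only basic form having $p^n$ as an elementary divisor, so its multiplicity is determined by the module $M$.

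Now let $(n,\xi)$ be of type $\ee$, and set $V=\{x\in M\mid p^nx=0\}$. For $x\in V$, use~\eqref{eq:c} to write $\lambda(x,x)=cu_x$, and define
\[q(x)=u_x(\xi)\in\R.\]
This is a quadratic form on the real vector space $V$, defined without reference to a decomposition. Note that $q(x)=0$ exactly when $p^{n-1}\lambda(x,x)=0$. The space $(V,q)$ is the orthogonal sum of its intersections with the basic summands $B$ of $M$, so we compute $q$ on each $V\cap B$.

If $B=\ee(n,\eps,\xi,\F)$, then $V\cap B=B$ and $q(x)=\eps|x(\xi)|^2$. This form is semidefinite of sign $\eps$ and has rank $d=\dim_\R\F(\xi)$.

On all other summands $q$ vanishes. Indeed, if $V\cap B\neq0$, then $B$ is a free $\Lambda/p^m$-module for some $m\ne n$. Let $x\in V\cap B$. If $m<n$, then $p^{n-1}x=0$. If $m>n$, then $x=py$ for some $y\in B$, and
\[p^{n-1}\lambda(x,x)=p^n\lambda(y,x)=\lambda\big(y,(p^\#)^nx\big)=0\]
because $p^\#\doteq p$. In both cases $q(x)=0$.

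By Sylvester's law of inertia, the multiplicities of $\ee(n,1,\xi,\F)$ and $\ee(n,-1,\xi,\F)$ are therefore the positive and negative indices of $q$, divided by $d$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further remarks}\label{sec:further}

We first check that the one choice made in Definition~\ref{def:e} is immaterial, and then illustrate the splitting lemma in the exceptional case.

\begin{remark}
Let $r$ and $r'$ be linear $\xi$-positive polynomials. The functions $rp^\#$ and $r'p^\#$ are real on the unit circle and have simple zeros at $\xi$ with the same change of sign. Hence $r'(\xi)/r(\xi)>0$. The last paragraph of the proof of Lemma~\ref{lem:cyclic} then shows that $r$ and $r'$ define isometric forms $\ee(n,\eps,\xi,\C)$, with the same $\eps$.
\end{remark}

\begin{example}
Let $(n,\xi)$ be exceptional and put $\gamma=(t+\xi)p^{-1}(pp^\#)^{-(n-1)/2}$, so that $\gamma^\#=-\gamma$. Take $a,b\in\Lambda/p^n$ with $a^\#=-a$ and $b^\#=-b$. Both vanish at $\xi$ and are thus nilpotent. Consider the form on $(\Lambda/p^n)^2$ given by
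\[\lambda(x,y)=\gamma\,x^T\begin{pmatrix}a&1\\-1&b\end{pmatrix}y^\#.\]
If $e$ is the projection onto the first coordinate, then
\[K=e-e^*=\frac1{1+ab}\begin{pmatrix}1&b\\a&-1\end{pmatrix}.\]
Let $s=\sqrt{1+ab}$ be given by the binomial series. The vectors $(1+s,a)$ and $(-b,1+s)$ form a basis, and $K$ multiplies them by $s^{-1}$ and $-s^{-1}$ respectively. Since $s$ is unipotent, they generate $M_+$ and $M_-$. So the lemma yields in one step an isotropic basis, which in~\cite[Section 2.5]{BCP} is reached by successive approximation.
\end{example}

\end{document}
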